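# A short proof of the solution of the quartic matrix models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grosse, Hock and Wulkenhaar solved the non-linear equation for the planar two-point function of the quartic analogue of the Kontsevich model, both for finite matrices and for continuous spectral measures. We prove both results by one short argument: a partial fraction expansion, a comparison of one coefficient at infinity, and a passage to the limit in Riemann sums. No regularity or genericity assumption is needed.

## 1. Introduction

Let $E$ be a positive $N\times N$ matrix with distinct eigenvalues $e_1,\dots,e_d$ of multiplicities $r_1,\dots,r_d$. Consider the measure $\exp(-N\,\mathrm{Tr}(E\Phi^2+\frac\lambda4\Phi^4))\,d\Phi$ on Hermitian matrices.

The planar part of $N\langle\Phi_{ij}\Phi_{ji}\rangle$ is a formal power series $G^{(0)}(x,y)$ in $\lambda$, evaluated at the eigenvalues $x=E_i$, $y=E_j$. Its coefficients are holomorphic for $x,y$ near the spectrum. With $\nu=\frac\lambda N\sum_k r_k\delta_{e_k}$, it satisfies the loop equation of Grosse and Wulkenhaar ([3, 4]; see [5, §3.1] for the holomorphic extension):

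$$
\Big(x+y+\int G(x,t)\,d\nu(t)\Big)G(x,y)=1+\int\frac{G(t,y)-G(x,y)}{t-x}\,d\nu(t).\tag{1}
$$

As in [1, 2], this equation is our starting point. The problem is to solve it, for this $\nu$ and for general measures.

### Previous results

After Panzer and Wulkenhaar [6] had treated constant density, Grosse, Hock and Wulkenhaar [1] proved two theorems:

* an integral formula that solves (1) for Hölder-type densities [1, Theorem 3.10];
* for finite matrices, a rational formula in the preimages of the $e_k$ under a covering $R$ of degree $d+1$ [1, Theorem 1.1].

Their proof uses four Lagrange–Bürmann resummations, the Sokhotski–Plemelj formulae, Titchmarsh's theorem on Hilbert transforms, and a smoothing of Dirac measures.

For finite matrices, the simplest proof I know of is by Schürmann and Wulkenhaar [2]. They make a seven-part ansatz and use the inverse of a Cauchy matrix. They check the key identity, (11) below, by matching residues at $d^2+2d$ points, and then justify the genericity conditions of the ansatz. Their proof does not cover continuous measures. Later work, such as [7, 8], takes the solution from [1, 2].

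### What is new

The solution formulae are due to [1]. What is new is the proof, which rests on two observations.

1. The key identity needs no separate residue computation or resummation. It follows from the symmetry of $G$ and a *linear* equation, by letting one variable tend to infinity.
2. The integral formula is continuous in the measure. So the general case follows from the finite case, which reverses the order of [1] and removes all boundary value theory.

The proofs are in Section 3, and use no result of [1] or [2]. Section 4 converts the formulae into the exact forms printed in [1]. Section 5 is an optional complement: it shows that $R$ exists for every $\lambda>0$, whereas [1] constructs it near $\lambda=0$.

Some ingredients are borrowed. Step 1 below is essentially a computation from [1, §4.2] and [2], run backwards. For atomic measures, the function $K$ below is a meromorphic resultant, and its symmetry is Weil reciprocity [9]. Expansions at infinity are a standard tool for loop equations, and are used in [7] for the higher correlators of this model.

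## 2. Statements

Let $H=\{\operatorname{Re}z>0\}$, and let $\hat H$ be its closure in the Riemann sphere. For a finite complex measure $\sigma$ with compact support $S\subset H$, put

$$
R(z)=z-\int\frac{d\sigma(t)}{t+z},\qquad
Q(z,u)=\frac{R(z)-R(u)}{z-u}=1+\int\frac{d\sigma(t)}{(t+z)(t+u)}.\tag{2}
$$

Call $\sigma$ **admissible** if $Q(z,u)\notin(-\infty,0]$ for all $z,u\in\hat H$. Then $R$ is injective on $H$ and the principal logarithm $\log Q$ is defined. Since $\hat H^2$ is compact, $\log Q$ and $1/Q$ are bounded, and admissibility survives uniformly small changes of $Q$.

**Lemma.** *The measure $\sigma$ is admissible if* (a) *it is a positive measure on $(0,\infty)$, or if* (b) $\int(\operatorname{Re}t)^{-2}\,d|\sigma|(t)<1$.

*Proof.* (a) We may assume that $\sigma\ne0$ and that $z,u$ are finite. Both $t+z$ and $t+u$ have argument in $(-\frac\pi2,\frac\pi2)$. If $\operatorname{Im}z\cdot\operatorname{Im}u>0$, the imaginary part of $1/((t+z)(t+u))$ has a fixed strict sign, so $Q\notin\mathbb R$. Otherwise its real part is positive, so $\operatorname{Re}Q>1$.

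(b) Here $|Q-1|<1$. ∎

For admissible $\sigma$ and $z,w\in H$, define

$$
\mathcal G(z,w)=\frac{K(z,w)}{z+w},\qquad
K(z,w)=\exp\Big(\frac1{2\pi i}\int_{-i\infty}^{i\infty}\log Q(w,-u)\;\partial_u\log Q(z,u)\,du\Big).\tag{3}
$$

The integrand is $O((1+|u|)^{-2})$ uniformly in $z,w$, so $\mathcal G$ is holomorphic on $H^2$.

**Theorem 1 (general measures).** *Let $\sigma$ be admissible, let $d\mu=R'\,d\sigma$, and let $\nu$ be the image of $\mu$ under $R$. Then $G(R(z),R(w)):=\mathcal G(z,w)$ defines a symmetric holomorphic solution of* (1) *on $R(H)^2$.*

For finite matrices, consider the following equations for $\varepsilon_1,\dots,\varepsilon_d$ and $\varrho_1,\dots,\varrho_d$:

$$
R(\varepsilon_k)=e_k,\qquad \varrho_kR'(\varepsilon_k)=r_k,\qquad\text{where}\quad R(z)=z-\frac\lambda N\sum_{k=1}^d\frac{\varrho_k}{z+\varepsilon_k}.\tag{4}
$$

At $\lambda=0$ they read $\varepsilon_k=e_k$, $\varrho_k=r_k$. By the implicit function theorem, this solution extends holomorphically to small complex $\lambda$. For small $\lambda\neq0$, the map $R:\mathbb P^1\to\mathbb P^1$ has degree $d+1$.

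**Theorem 2 (finite matrices).** *Let $\varepsilon_a,\hat\varepsilon_a^1,\dots,\hat\varepsilon_a^d$ be the preimages of $e_a$ under $R$. For small $\lambda\ne0$ the planar series converges, and*

$$
G^{(0)}(e_a,e_b)=\frac1{\varepsilon_a+\varepsilon_b}\prod_{k,l=1}^d
\frac{(\varepsilon_k+\varepsilon_l)(-\hat\varepsilon_a^k-\hat\varepsilon_b^l)}{(\varepsilon_l-\hat\varepsilon_a^k)(\varepsilon_k-\hat\varepsilon_b^l)}.\tag{5}
$$

## 3. Proofs

### Proof of Theorem 1

We must show that $\mathcal G$ is symmetric and that

$$
\Big(R(z)+R(w)+\int\mathcal G(z,t)\,d\mu(t)\Big)\mathcal G(z,w)
=1+\int\frac{\mathcal G(t,w)-\mathcal G(z,w)}{R(t)-R(z)}\,d\mu(t).\tag{6}
$$

In Steps 1 and 2, let $\sigma=\sum_{k=1}^ds_k\delta_{\varepsilon_k}$, with distinct $\varepsilon_k$ and non-zero $s_k$. Write $e_k=R(\varepsilon_k)$ and $m_k=s_kR'(\varepsilon_k)$, so that $\mu=\sum_km_k\delta_{\varepsilon_k}$. The $e_k$ are distinct because $R$ is injective on $H$.

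**Step 1: symmetry and a linear equation.** For $z\in H$, let $z,\hat z^1,\dots,\hat z^d$ be the preimages of $R(z)$, counted with multiplicity. Then

$$
Q(z,u)=\prod_k\frac{u-\hat z^k}{u+\varepsilon_k},\tag{7}
$$

and $\operatorname{Re}\hat z^k<0$ by admissibility. Close the contour in (3) to the left, where $\log Q(w,-u)$ is holomorphic. The residues at $\hat z^k$ and $-\varepsilon_k$ give

$$
K(z,w)=\prod_k\frac{Q(w,-\hat z^k)}{Q(w,\varepsilon_k)}
=\prod_{k,l}\frac{(\varepsilon_k+\varepsilon_l)(-\hat z^k-\hat w^l)}{(\varepsilon_l-\hat z^k)(\varepsilon_k-\hat w^l)}.\tag{8}
$$

So $K$ is symmetric. By this symmetry and (7), for $z\notin S$ we have

$$
K(z,w)=\prod_k\frac{Q(z,-\hat w^k)}{Q(z,\varepsilon_k)},\qquad
\frac{R(w)-R(-z)}{z+w}=Q(w,-z)=\prod_k\frac{z+\hat w^k}{z-\varepsilon_k}.
$$

Multiply these two equations and use $(z-u)Q(z,u)=R(z)-R(u)$:

$$
\big(R(w)-R(-z)\big)\,\mathcal G(z,w)=\prod_k\frac{R(z)-R(-\hat w^k)}{R(z)-e_k}.\tag{9}
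$$

By partial fractions in the variable $R(z)$, the right side equals $1+\sum_kc_k(w)/(e_k-R(z))$. The residue at $z=\varepsilon_k$ is $-s_k\mathcal G(\varepsilon_k,w)$ on the left and $-c_k(w)/R'(\varepsilon_k)$ on the right. Hence

$$
\big(R(w)-R(-z)\big)\,\mathcal G(z,w)=1+\sum_k\frac{m_k\,\mathcal G(\varepsilon_k,w)}{e_k-R(z)}.\tag{10}
$$

**Step 2: the non-linear equation.** Fix $z\in H\setminus S$ and put $\Sigma(z)=\sum_km_k\mathcal G(z,\varepsilon_k)$. Let $w\to+\infty$, so that $R(\pm w)=\pm w+O(1/w)$. By symmetry, (10) with $z$ and $w$ exchanged gives

$$
\mathcal G(z,w)=\frac{1-\Sigma(z)/w+O(w^{-2})}{w+R(z)+O(w^{-1})}
=\frac1w-\frac{R(z)+\Sigma(z)}{w^2}+O(w^{-3}).
$$

The same expansion holds with $\varepsilon_k$ in place of $z$. Insert these expansions into (10) itself and compare the coefficients of $1/w$:

$$
-R(-z)=R(z)+\Sigma(z)+\sum_k\frac{m_k}{e_k-R(z)}.\tag{11}
$$

Substituting (11) into (10) gives (6). By continuity, (6) also holds for $z\in S$.

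**Step 3: general measures.** Split $S$ into finitely many Borel sets of diameter at most $1/n$, and move the mass of each set to one of its points. The resulting atomic measures $\sigma_n$ have total variation at most that of $\sigma$. By uniform continuity, $\int f(t,p)\,d\sigma_n(t)\to\int f(t,p)\,d\sigma(t)$ uniformly in $p\in\hat H^2$, for every continuous $f$ on $S\times\hat H^2$.

In particular, uniformly in $z,u$,

$$
R_n-R\to0,\qquad Q_n\to Q,\qquad(1+u)^2\partial_uQ_n\to(1+u)^2\partial_uQ.
$$

So $\sigma_n$ is admissible for large $n$, and $K_n\to K$ uniformly by (3). Thus $K$ is symmetric.

Now fix $z,w$ and write (6) for $\sigma_n$, with $d\mu_n=R_n'\,d\sigma_n$. Both integrands are holomorphic in $t\in H$, because $R_n(t)-R_n(z)=(t-z)Q_n(t,z)$. They converge locally uniformly; near $t=z$ this follows from the maximum principle. Also $R_n'\to R'$ uniformly on $S$. Hence (6) passes to the limit. ∎

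### Proof of Theorem 2

For small complex $\lambda$, the measure $\sigma=\frac\lambda N\sum_k\varrho_k\delta_{\varepsilon_k}$ is admissible by part (b) of the Lemma. By (4), the associated measure $\nu$ is $\frac\lambda N\sum_kr_k\delta_{e_k}$. Theorem 1 gives a solution $G$ of (1), and by (3) it is holomorphic in $(\lambda,x,y)$ near each point $(0,e_a,e_b)$.

For any power series solution $\sum_n\lambda^nG_n$, equation (1) gives $(x+y)G_0=1$ and expresses $(x+y)G_n$ through $G_0,\dots,G_{n-1}$. So there is only one such solution, and $G^{(0)}$ is the Taylor series of $G$. Formula (5) is now (8) at $z=\varepsilon_a$, $w=\varepsilon_b$. ∎

## 4. The formulae as printed in [1]

### Renormalisation constants and range of couplings

The setting of [1, Theorem 3.10] is a positive density $\varrho$ on an interval $[M^2,\Lambda^2]$, constants $\alpha>0$ and $\beta\in\mathbb R$, and the function

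$$\tilde R(z)=\alpha z+\beta-\lambda\int\frac{\varrho(t)\,dt}{t+z}.$$

With $\rho_0=\varrho\circ\tilde R^{-1}$, the equation solved there is

$$
\Big(x+y-2\beta+\frac\lambda\alpha\int G(t,x)\rho_0(t)\,dt\Big)\frac{G(x,y)}\alpha
=1+\frac\lambda\alpha\int\frac{G(t,y)-G(x,y)}{t-x}\rho_0(t)\,dt.
$$

Take $d\sigma=(\lambda/\alpha)\varrho(t)\,dt$. Then $\tilde R=\alpha R+\beta$, and $\lambda\rho_0(t)\,dt$ is the image of $\alpha^2\mu$ under $\tilde R$. The substitution $x=\tilde R(z)$, $y=\tilde R(w)$ turns this equation into (6). So Theorem 1 covers all $\alpha$ and $\beta$, including the cutoff-dependent values used for renormalisation.

By the Lemma, $\sigma$ is admissible for all $\lambda$ in a complex neighbourhood of the half-line

$$\lambda>-\alpha\Big/\int t^{-2}\varrho(t)\,dt.$$

This half-line contains the interval $[\lambda_-,\lambda_+]$ of [1], where $\lambda_-=-\alpha/\int(t-M^2/2)^{-2}\varrho(t)\,dt$.

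### The integral formula

Let $x=\tilde R(z)$ and $y=\tilde R(w)$, with $x,y,z,w\in H$. The solution in [1] is

$$
\frac{x+y}{(y+z)(x+w)}\exp\Big(\frac1{2\pi i}\int_{-i\infty}^{i\infty}
\log\frac{y-\tilde R(-u)}{y+u}\;\partial_u\log\frac{x-\tilde R(u)}{x-u}\,du\Big).\tag{12}
$$

By (2), its integrand is

$$
\Big[\log Q(w,-u)+\log\frac{\alpha(w+u)}{y+u}\Big]\cdot
\Big[\partial_u\log Q(z,u)+\Big(\frac1{u-z}-\frac1{u-x}\Big)\Big].
$$

The product of the first terms is the integrand in (3). Each of the two mixed products is holomorphic and $O(u^{-2})$ on one side of the imaginary axis, so it integrates to zero. For the product of the second terms, close the contour to the right. The residues at $z$ and $x$ multiply the exponential by

$$\frac{(y+z)(x+w)}{(z+w)(x+y)}.$$

Hence (12) equals $\mathcal G(z,w)$. This proves [1, Theorem 3.10] without its regularity hypothesis.

### The rational formulae

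Use the notation of Step 1, with all $\varepsilon_k,s_k>0$. In the setting of (4), $m_k=\lambda r_k/N$. Compute $\mathcal G(\varepsilon_k,w)=\mathcal G(w,\varepsilon_k)$ from (9) and insert it into (10). This gives the formula of [1, §4.2] that is rational in both variables:

$$
\mathcal G(z,w)=\frac1{R(w)-R(-z)}\Big(1+\sum_k\frac{m_k}{(e_k-R(z))(e_k-R(-w))}\prod_j\frac{R(w)-R(-\hat\varepsilon_k^j)}{R(w)-e_j}\Big).
$$

It remains to derive the partial fraction expansion of [1, Proposition 4.3]. The function $R$ increases from $-\infty$ to $\infty$ on each component of $\mathbb R\setminus\{-\varepsilon_1,\dots,-\varepsilon_d\}$. So $A=\{\hat\varepsilon_k^j\}$ consists of $d^2$ distinct real points.

By (7), $K(z,w)=\prod_kQ(-\hat w^k,z)/Q(\varepsilon_k,z)$ is a monic polynomial in $z$ of degree $d^2$, divided by $\prod_{p\in A}(z-p)$. Thus $K-1$ lies in the span of the functions $1/(z-p)$ for each $w$. By symmetry, the same holds in the other variable. Therefore

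$$
\mathcal G(z,w)=\frac1{z+w}\Big(1+\sum_{p,q\in A}\frac{c_{pq}}{(z-p)(w-q)}\Big)
$$

for some constants $c_{pq}$.

Let $p,q\in A$, with $R(p)=e_k$ and $R(q)=e_l$. Since $-p\in H\setminus S$, injectivity gives $R(-p)\ne e_l$, and likewise $R(-q)\neq e_k$. By (10),

$$
\operatorname*{Res}_{z=p}\mathcal G(z,w)=-\frac{m_k\,\mathcal G(w,\varepsilon_k)}{R'(p)\,(R(w)-R(-p))}.
$$

Applying this formula again, to the residue of $\mathcal G(w,\varepsilon_k)$ at $w=q$, gives the coefficients of [1]:

$$
c_{pq}=\frac{(p+q)\,m_km_l\,\mathcal G(\varepsilon_k,\varepsilon_l)}{R'(p)R'(q)\,(e_l-R(-p))(e_k-R(-q))}.
$$

## 5. Complement: all positive couplings

This section is not needed for the theorems of [1]. The Jacobian argument below is the one familiar from the Polubarinova–Galin equation of Hele-Shaw flow [10].

**Proposition.** *For every $\lambda\ge0$, the system* (4) *has exactly one solution with all $\varepsilon_k,\varrho_k>0$. This solution is real-analytic in $\lambda$. Consequently,* (5) *continues the planar series analytically to all $\lambda>0$.*

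*Proof.* Let $X$ be the set of solutions $(\lambda,\varepsilon,\varrho)$ in $[0,\infty)\times(0,\infty)^{2d}$, and let $e_*=\min_k e_k$. On $X$ the $\varepsilon_k$ are distinct, and (4) gives $\varepsilon_k\ge e_k$ and $\varrho_k\le r_k$. Inserting these bounds into (4) again gives

$$
\varepsilon_k\le e_k+\frac\lambda{2e_*},\qquad \varrho_k\ge\frac{r_k}{1+\lambda/(4e_*^2)}.
$$

So the projection $X\to[0,\infty)$ is proper, and its fibre over $0$ is one point. It suffices to show that the Jacobian of (4) in $(\varepsilon,\varrho)$ is invertible on $X$. The projection is then a one-sheeted covering with analytic inverse.

At $\lambda=0$ the Jacobian is the identity. For $\lambda>0$, put $s_k=\lambda\varrho_k/N$ and let $(\dot\varepsilon,\dot s)$ lie in the kernel. The corresponding variation of $R$ is

$$
\dot R(z)=\sum_k\Big(\frac{s_k\dot\varepsilon_k}{(z+\varepsilon_k)^2}-\frac{\dot s_k}{z+\varepsilon_k}\Big).
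$$

The rational function $v=\dot R/R'$ vanishes at infinity. It has no pole in $\operatorname{Re}z\ge0$, since $R'(z)=Q(z,z)\ne0$ there by the Lemma. The linearised equations (4) say that

$$
v(\varepsilon_k)=-\dot\varepsilon_k,\qquad s_kv'(\varepsilon_k)=-\dot s_k.\tag{13}
$$

These are exactly the conditions for $\dot R(-z)+v(z)R'(-z)$ to be regular at $z=\varepsilon_k$. So the even rational function

$$\dot R(-z)R'(z)+\dot R(z)R'(-z)$$

has no poles. It vanishes at infinity, hence identically. Thus $v(-z)=-v(z)$, so $v$ has no poles at all, and $v=0$. By (13), $\dot\varepsilon=\dot s=0$.

Finally, by (8) the right side of (5) equals $\mathcal G(\varepsilon_a,\varepsilon_b)$, which is analytic in $\lambda$ by (3). ∎
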